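\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{tw}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{twA}{Theorem A}
\newtheorem*{twB}{Theorem B}
\newtheorem*{twC}{Theorem C}
\newtheorem*{twD}{Theorem D}
\newtheorem*{twE}{Corollary E}
\theoremstyle{definition}
\newtheorem{de}[lem]{Definition}
\newtheorem{exs}[lem]{Examples}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\asdim}{asdim}
\newcommand{\FRC}{S^2\mathrm{FRC}}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On detecting asymptotic hereditary asphericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a word hyperbolic group is asymptotically hereditarily aspherical (AHA) if and only if collapsing any closed subset of its Gromov boundary to a point gives a shape aspherical space. This turns the no-$2$--disk theorem of Osajda and \'Swi\c atkowski into a characterization. We also show that hyperbolic, CAT(0) and automatic groups of dimension two are AHA, which settles their coarse variant of Whitehead's conjecture for these classes. For groups in the same classes with finite asymptotic dimension, AHA is equivalent to a homological condition on $2$--spheres alone.
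\end{abstract}
\subjclass[2020]{20F69 (Primary), 20F65, 20F67 (Secondary)}
\keywords{asymptotic hereditary asphericity, Gromov boundary, Whitehead's conjecture, tree decomposition}
\maketitle

\section{Introduction}
\label{intro}

A metric space is {\it asymptotically hereditarily aspherical} (AHA) when every coarse sphere of dimension at least two can be contracted within a uniformly bounded distance of its own image (see Definition~\ref{daha}). Januszkiewicz and \'Swi\c atkowski \cite{JS} introduced this property and proved it for systolic groups, among which there are word hyperbolic groups of every dimension. The general theory is due to Osajda and \'Swi\c atkowski \cite{OS}. They give a sufficient condition for AHA, namely that subsets admit aspherical thickenings of bounded width, chosen monotonically \cite[Theorem A]{OS}. They also give a necessary one: the Gromov, CAT(0) or systolic boundary of an AHA space contains no $2$--disk \cite[Theorems G and H]{OS}.

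In this paper we obtain conditions that are both necessary and sufficient. Our main result is that a word hyperbolic group $G$ is AHA exactly when $\partial G/A$ is shape aspherical for every closed subset $A\subseteq\partial G$. In particular, for hyperbolic groups AHA depends only on the homeomorphism type of the boundary.

Two questions from \cite{OS} are addressed along the way. The first is a coarse form of Whitehead's asphericity conjecture: is every finitely generated, $2$--dimensional, asymptotically aspherical group AHA? Three readings of ``$2$--dimensional'' are proposed in \cite[Section 4]{OS}: (virtual) cohomological dimension $2$, asymptotic dimension $2$, and, for hyperbolic or CAT(0) groups, a $1$--dimensional boundary. The answer was known to be positive in asymptotic dimension $1$ \cite{Zub}, and for groups acting geometrically on a simply connected $2$--complex all of whose subcomplexes are aspherical \cite[Corollary B]{OS}. Related asphericity results for subsets of $2$--dimensional nonpositively curved spaces are due to Lytchak and Stadler \cite{LS}. The last two results start from a $2$--dimensional space with good local structure, which a bound on the dimension of the group is not known to provide. We give a positive answer, under all three readings, for hyperbolic and CAT(0) groups, and under the first two for automatic groups.

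The second question is whether boundaries of AHA groups are hereditarily aspherical. For $7$--systolic groups, Osajda \cite{Osa} proved that the boundary is even strongly hereditarily aspherical in the sense of Daverman \cite{Dav}. \'Swi\c atkowski \cite{Sw} proved that it is pro-$\pi_1$--saturated, i.e.\ that the inclusion of each closed subset is injective on fundamental pro-groups. We prove hereditary asphericity (in the sense of shape) and pro-$\pi_1$--saturation for all three kinds of boundaries considered in \cite{OS}. We do not treat Daverman's strong version.

\medskip
The precise statements follow, in the order in which they are proved. In Section~\ref{prel} we define {\it radial} groups. These are groups with a bounded combing along which a height function grows at unit speed; they include all hyperbolic, CAT(0) and automatic groups. In Section~\ref{scrit} we show that a radial group is AHA provided that simply connected complexes look like trees when mapped to the levels of the height function. The rest of the paper verifies this condition in three situations. Section~\ref{stwo} deals with dimension two.

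\begin{twA}[see Theorem~\ref{cd2} and Corollaries~\ref{bd1} and~\ref{as2} in the text]
Let $G$ be a radial group, e.g.\ a hyperbolic, CAT(0) or automatic one. Then $G$ is AHA in each of the following cases:
\begin{enumerate}
\item $\cd_\F G\le 2$ for some field $\F$ (this holds if $\mathrm{vcd}\,G\le2$);
\item $G$ is hyperbolic or CAT(0), with a boundary of dimension at most $1$;
\item $\asdim G\le 2$.
\end{enumerate}
\end{twA}

In Section~\ref{sfrc} we consider another notion from \cite{JS}, the constant filling radius property for spherical $2$--cycles, $\FRC$. It asks only that $2$--spheres be null-{\it homologous} near their images, so it is an immediate consequence of AHA. We prove a converse.

\begin{twB}[see Theorem~\ref{frc} in the text]
A radial group of finite asymptotic dimension is AHA if and only if it is $\FRC$.
\end{twB}

Radiality cannot simply be omitted from Theorem A(1) or Theorem B; see the remarks ending Section~\ref{sfrc}. The problem from \cite{OS} remains open for groups that are not radial.

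Section~\ref{sbd} concerns boundaries. Since $D^2/\partial D^2=S^2$, part (1) of the next result implies the absence of $2$--disks. For $A=\emptyset$ it gives hereditary asphericity.

\begin{twC}[see Theorem~\ref{bdry} in the text]
Let $X$ be an AHA space which is a proper geodesic hyperbolic space, a complete CAT(0) space, or a locally finite systolic complex. Let $Z\subseteq\partial X$ be compact. Then
\begin{enumerate}
\item $Z/A$ is shape aspherical for every closed $A\subseteq Z$;
\item $Z$ is pro-$\pi_1$--saturated.
\end{enumerate}
\end{twC}

\begin{twD}[see Theorem~\ref{main} in the text]
For a word hyperbolic group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is AHA;
\item $G$ is $\FRC$;
\item $Z/A$ is shape aspherical for all closed sets $A\subseteq Z\subseteq\partial G$;
\item $\partial G/A$ has trivial pro-$\pi_2$ for every closed set $A\subseteq\partial G$.
\end{enumerate}
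\end{twD}

\begin{twE}[see Corollary~\ref{pont} in the text]
A hyperbolic group is AHA whenever its boundary embeds topologically in the boundary of a space as in Theorem C. In particular, every hyperbolic group whose boundary is the Pontryagin sphere is AHA.
\end{twE}

Several of our tools have predecessors. Building spheres from truncated cones is the method of \cite[Section 9]{OS}. Osajda and Prytu\l a \cite{OPr} used asymptotic asphericity of systolic complexes to show that certain graphs are quasi-trees. The link between vanishing winding numbers and factorization through trees appears, for Lipschitz and H\"older maps, in the work of Wenger and Young \cite{WY} and of Z\"ust \cite{Zus}. Lemma~\ref{tree} is a variant for maps of Manning's bottleneck criterion \cite{Man}; compare also \cite{BeSe}. The use of self-similarity to make a topological property of $\partial G$ scale invariant follows Buyalo and Lebedeva \cite{BL}.

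\section{Preliminaries}
\label{prel}

\subsection{Rips complexes and asphericity}

Let $(M,d)$ be a pseudometric space. We write $N_D(Y)=\{x: d(x,Y)\le D\}$. The Rips complex $P_r(M)$ has as simplices the finite subsets of diameter at most $r$. For $A\subseteq M$ we denote by $M/A$ the set $M$ with the pseudometric
\[
d_A(x,y)=\min\{d(x,y),\ d(x,A)+d(y,A)\},
\]
so that $d_\emptyset=d$. The function $d(\cdot,A)$ is $1$--Lipschitz for $d_A$. If $M$ is a compact metric space and $A$ is closed, then the metric space associated to $M/A$ is the usual topological quotient.

An {\it $i$--sphere} in a complex is a continuous map from $S^i$ to it. By simplicial approximation, part (1) below agrees with the definition in \cite{JS,OS}.

\begin{de}
\label{daha}
(1) A metric space $X$ is {\it AHA} if for every $r$ there is $R\ge r$ such that, for all $Y\subseteq X$ and $i\ge2$, every $i$--sphere in $P_r(Y)$ is null-homotopic in $P_R(Y)$.

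(2) $X$ is $\FRC$ if for every $r$ there is $R\ge r$ such that, for all $Y\subseteq X$, every $2$--sphere in $P_r(Y)$ is null-homologous in $P_R(Y)$.
\end{de}

Both properties are quasi-isometry invariants, so they make sense for finitely generated groups. Condition (2) is often imposed only on spheres that bound in the Rips complex of the whole space. For radial spaces this makes no difference, by Lemma~\ref{cone}.

We use the following notions of shape theory in their Vietoris form. They are topological invariants of the associated compact metric space.

\begin{de}
\label{dshape}
A compact pseudometric space $Z$ is {\it shape aspherical} if for every $\varepsilon>0$ there is $\delta\in(0,\varepsilon]$ such that every $i$--sphere in $P_\delta(Z)$, $i\ge2$, is null-homotopic in $P_\varepsilon(Z)$. It has {\it trivial pro-$\pi_2$} if this holds for $i=2$. It is {\it pro-$\pi_1$--saturated} if for every closed $Y\subseteq Z$ and $\varepsilon>0$ there is $\delta\in(0,\varepsilon]$ such that every loop in $P_\delta(Y)$ that is null-homotopic in $P_\delta(Z)$ is null-homotopic in $P_\varepsilon(Y)$.
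\end{de}

The {\it $\lambda$--components} of a metric space are the vertex sets of the components of its Rips complex $P_\lambda$. Thus $\asdim X<m$ if and only if, for every $\lambda$, the space $X$ is a union of $m$ sets whose $\lambda$--components are uniformly bounded.

\subsection{Radial groups}

\begin{de}
\label{drad}
A {\it radial structure} on a metric space $X$ consists of a function $h\colon X\to[0,\infty)$ with bounded sublevel sets, maps $p_t\colon X\to X$ for $t=0,1,2,\ldots$, and an integer $K\ge1$, such that
\begin{enumerate}
\item $|h(x)-h(y)|\le Kd(x,y)+K$;
\item $d(p_sx,p_ty)\le K(d(x,y)+|s-t|)+K$;
\item $p_tx=x$ if $h(x)\le t$, and $|h(p_tx)-t|\le K$ if $h(x)>t$.
\end{enumerate}
No continuity is assumed. A finitely generated group is {\it radial} if it has a radial structure for a word metric.
\end{de}

Radial structures pass through quasi-isometries. If $q\colon X\to X'$ and $q'\colon X'\to X$ are quasi-inverse, put $h'=hq'$, and let $p'_tx$ be $x$ if $h'(x)\le t$ and $qp_tq'x$ otherwise.

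\begin{exs}
\label{exrad}
(1) {\it Hyperbolic and CAT(0) groups.} In a geodesic hyperbolic space or a CAT(0) space, fix a point $o$ and put $h=d(o,\cdot)$. Let $p_tx$ be the point at distance $\min\{t,h(x)\}$ from $o$ on a chosen geodesic from $o$ to $x$.

(2) {\it Automatic groups.} Take an automatic structure with uniqueness. Let $h(x)$ be the length of the normal form of $x$, and let $p_tx$ be represented by its prefix of length $\min\{t,h(x)\}$. Conditions (1) and (2) follow from the bounded length difference lemma and the fellow traveller property \cite[Sections 2.3 and 2.5]{ECH}. A prefix of an accepted word can be completed to an accepted word by boundedly many letters. Together with (1), this gives (3).
\end{exs}

\begin{lem}
\label{cone}
Let $X$ have a radial structure. For every $r$ there is $r'\ge r$ such that, for every finite $Y\subseteq X$, the complex $P_r(Y)$ is null-homotopic in $P_{r'}(\bigcup_t p_tY)$.
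\end{lem}
\begin{proof}
Take $r'\ge K(r+2)$ with $r'\ge\diam\{h\le K\}$. Then $p_t$ and $p_{t+1}$ are contiguous simplicial maps, $p_t$ is the inclusion for large $t$, and $p_0Y$ spans a simplex.
\end{proof}

By this lemma and Brown's criterion \cite{Bro}, applied to the filtration by Rips complexes, a radial group $G$ has type $F_\infty$. So for each $k\ge2$ it acts freely and cocompactly on a $k$--connected simplicial complex $X$. We give $X$ its standard geodesic metric, identify $G$ with an orbit, and call $X$ a {\it $k$--model} of $G$. It is quasi-isometric to $G$ and uniformly $k$--connected. The usual induction over skeleta gives the following (compare \cite[Section 8]{OS}).

\begin{lem}
\label{ext}
Let $X$ be a $k$--model. For every $a$ there is $e(a)\ge a$ with the following property. Let $L$ be a finite complex of dimension at most $k$, and let $L_0$ be a subcomplex containing all vertices. Let $f\colon L_0\to X$ be continuous, with $\diam f(\sigma\cap L_0)\le a$ for all simplices $\sigma$ of $L$. Then $f$ extends to $L$ so that $\diam f(\sigma)\le e(a)$ for all $\sigma$.
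\end{lem}

\subsection{Tree decompositions}

From now on $S$ denotes a finite simply connected simplicial complex, and $V$ its vertex set. Paths are edge paths. A subset of $V$ is {\it connected} if it spans a connected subgraph. It {\it separates} $x$ from $y$ if it meets every path from $x$ to $y$.

A {\it tree decomposition} of a finite complex is a finite tree together with nonempty sets of vertices $V_v$, called {\it bags}, indexed by the nodes $v$ of the tree. Each simplex must lie in a bag, and the nodes whose bags contain a given vertex must span a subtree. By Helly's property for subtrees, it is enough to check the first condition for vertices and edges. The sets $V_v\cap V_w$, for adjacent nodes $v,w$, are the {\it adhesion sets}. For a map $g\colon V\to M$ and $A\subseteq M$, the {\it $d_A$--width} of the decomposition is the largest $d_A$--diameter of a set $g(V_v)$.

The next two facts are standard.

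\begin{lem}
\label{glue}
Suppose that every adhesion set of a tree decomposition of $S$ spans a simplex. Then the full subcomplexes $S_v$ on the bags are simply connected. A map defined on $S$ which is null-homotopic on the $k$--skeleton of each $S_v$ is null-homotopic on the $k$--skeleton of $S$.
\end{lem}
\begin{proof}
An edge of the tree splits $S$ into two full subcomplexes $S_1,S_2$ meeting in a nonempty simplex. The natural map $S_1\vee S_2\to S$ is a homotopy equivalence. Hence $S_1$ and $S_2$ are simply connected, and the inclusion $S^{(k)}\to S$ factors up to homotopy through $S_1^{(k)}\vee S_2^{(k)}$. Now use induction on the size of the tree.
\end{proof}

\begin{lem}
\label{sep}
If $F\subseteq V\setminus\{x,y\}$ separates $x$ from $y$ in $S$, then so does one of its components.
\end{lem}
\begin{proof}
Let $O$ be the set of vertices joined to $x$ by paths missing $F$. Let $c$ be the mod $2$ coboundary of its characteristic function; it is supported on the edges from $O$ to $F$. Write $c=\sum c_j$ according to the component $F_j$ in which such an edge ends. A triangle meets at most one $F_j$, so each $c_j$ is a cocycle. Hence $c_j$ takes the same value on all paths from $x$ to $y$. These values add up to $1$, so one of them is nonzero.
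\end{proof}

\section{A criterion for AHA}
\label{scrit}

\subsection{Tree-like levels}

\begin{de}
\label{dlev}
Let $X$ have a radial structure. A {\it level map of mesh $r$} consists of an integer $t\ge0$, a simplicial map $g\colon S\to P_r(X)$ and a set $A\subseteq g(V)$, such that
\[
h\le t+K\ \text{ on } g(V),\qquad h\ge t-K\ \text{ on } g(V)\setminus A .
\]
We say that $X$ has {\it tree-like levels} if for every $r$ there is $B$ such that the domain of every level map of mesh $r$ has a tree decomposition of $d_A$--width at most $B$.
\end{de}

\begin{prop}
\label{crit}
Let $G$ be a radial group. Suppose that for each $k\ge2$ some $k$--model of $G$ has a radial structure with tree-like levels. Then $G$ is AHA.
\end{prop}

The proof lowers a map in steps of fixed height. At each step the top is flattened onto a level, and the part of it that is far from the rest of the image is cut off along small sets. What remains is close to a part of the map that has never been modified, so the errors do not accumulate.

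\begin{proof}
Fix $r_0$, put $k=\max\{2,\dim P_{r_0}(G)\}$, and let $X$ be a $k$--model as in the statement. For $Y'\subseteq G$, a sphere of dimension at least $2$ in $P_{r_0}(Y')$ lifts to a finite connected subcomplex of the universal cover of a component. Killing the fundamental group of that subcomplex by finitely many disks, we see that the sphere factors through a finite simply connected complex of dimension at most $k$. Since $G$ is quasi-isometric to $X$, it suffices to prove the following.
\begin{itemize}
\item[$(*)$] For each $r$ there is $R'$ such that, for $Y'\subseteq X$ and $\dim S\le k$, every simplicial map $S\to P_r(Y')$ is null-homotopic in $P_{R'}(Y')$.
\end{itemize}

Let $B\ge2K$ be the constant of Definition~\ref{dlev} for mesh $2K$, and let $E=e(B+2)$. Choose an integer $D\ge\max\{2B+E,K(E+2)\}$, and put
\[
\ell=2D+1,\qquad D'=K(\ell+D+2),\qquad R=\max\{D',\,e(r),\,\diam\{h\le D\}\}.
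\]
Given $Y'$, let $Y=N_{e(r)}(Y')$ and $\widehat Y=N_{D+D'}(Y)$. For $t=0,\ell,2\ell,\ldots$ put
\[
Y_t=\big(Y\cap\{h\le t+D\}\big)\cup\big(N_D(Y)\cap\{|h-t|\le D\}\big).
\]

Let $f\colon S\to\widehat Y$ be continuous. Take any subdivision in which the images of simplices have diameter at most $R$. Then the values of $f$ at the vertices define a simplicial map $f_\sharp\colon S\to P_R(\widehat Y)$. Its homotopy class is unchanged by further subdivision, because both maps send each simplex $\sigma$ into the full simplex on the set $f(\sigma)$.

\medskip\noindent
{\bf Claim.} {\it If $\dim S\le k$ and $f\colon S\to Y_t$ is continuous, then $f_\sharp$ is null-homotopic.}

\medskip
The Claim implies $(*)$. Indeed, by Lemma~\ref{ext} the vertex map of $S\to P_r(Y')$ extends to a map $f\colon S\to Y$ for which $f_\sharp$ is the given simplicial map. The image of $f$ lies in $Y_t$ for large $t$. There is a retraction $\widehat Y\to Y'$ moving points by at most $D''=e(r)+D+D'+1$, so $R'=R+2D''$ works.

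\medskip\noindent
\emph{Proof of the Claim:} We use induction on $t$. The case $t=0$ holds because $\diam Y_0\le R$. Assume the Claim for $t$, and let $f\colon S\to Y_{t+\ell}$. Subdivide $S$ so that the images of simplices have diameter at most $1$. Call a vertex $x$ {\it low} if $h(fx)\le t$, and {\it high} otherwise. Call a simplex low if all its vertices are low. On a low simplex we have $hf\le t+2K\le t+D<t+\ell-D$. By the definition of $Y_{t+\ell}$,
\begin{equation}
\label{low}
f \text{ maps low simplices into } Y\cap\{h\le t+D\}.
\end{equation}

Put $g=p_tf$ on $V$, and let $A\subseteq Y$ be the image of the set of low vertices. Then $(t,g,A)$ is a level map of mesh $2K$. Since $f=p_{t+\ell+D}f$, we have $d(fx,gy)\le D'$ whenever $x,y$ are vertices of one simplex. So $g$ and $f_\sharp$ are contiguous maps to $P_R(\widehat Y)$, and it is enough to contract $g$.

Take a tree decomposition of $d_A$--width at most $B$. Call a node {\it near} if its bag contains a vertex $x$ with $d(gx,A)\le B$, and {\it far} otherwise. A near bag is mapped into $N_{2B}(A)$. A far bag consists of high vertices, and its image has $d$--diameter at most $B$. Contract all edges of the tree that join two near nodes, taking unions of the bags. Near bags are still mapped into $N_{2B}(A)$, and now every adhesion set is contained in a far bag.

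Let $S'$ be obtained from $S$ by adding the simplices spanned by the adhesion sets and then passing, if necessary, to a simply connected complex as follows. Before adding simplices, replace each node by one node for each component of its bag, and each edge $vw$ by one edge for each component of $V_v\cap V_w$, with the incidences given by inclusion. Call the resulting graph $T$. The complex $S$ is homotopy equivalent to the graph of spaces over $T$ formed by the full subcomplexes on these components, since the natural projection from that graph of spaces has a tree as its fibre over each open simplex. All these subcomplexes are connected, so $\pi_1S$ surjects onto $\pi_1T$, and $T$ is a tree. We thus have a tree decomposition with connected adhesion sets, each of its bags lying in a previous near or far bag. We keep the labels near and far accordingly, and add the simplices spanned by these new adhesion sets. Attaching a simplex along a connected subcomplex preserves simple connectedness, so $S'$ is simply connected.

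The added simplices have only high vertices, and $g$ is a simplicial map $S'\to P_B(\widehat Y)\subseteq P_R(\widehat Y)$. By Lemma~\ref{glue}, it remains to contract $g$ on the $k$--skeleton $L_v$ of each $S'_v$. Moreover, $L_v$ is simply connected.

If $v$ is far, then $g(L_v)$ lies in a simplex. Let $v$ be near. Define $f_v$ to be $f$ on the low simplices of $L_v$ and $g$ on its vertices. By Lemma~\ref{ext}, extend it to $f_v\colon L_v\to X$ so that the images of simplices have diameter at most $E$. A simplex that is not low has a high vertex $x$, and its image lies in $N_E(gx)$. Here $d(gx,Y)\le 2B$ and $|h(gx)-t|\le K$. So this image lies in $N_D(Y)\cap\{|h-t|\le D\}$. Together with \eqref{low}, this shows that $f_v(L_v)\subseteq Y_t$. By the inductive assumption, $(f_v)_\sharp=g|_{L_v}$ is null-homotopic.
\end{proof}

\subsection{Bottlenecks}

All our tree decompositions will come from the following property.

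\begin{de}
\label{dbot}
Let $M$ be a metric space, $A\subseteq M$ and $C>0$. A map $g\colon V\to M$ has {\it $C$--bottlenecks relative to $A$} if the following holds. Let $\psi\colon M\to\R$ be $1$--Lipschitz for $d_A$, with $|\psi|>C$ on $A$. Let $x,y\in V$ satisfy $\psi(gx)<-C$ and $\psi(gy)>C$. Then $x$ is separated from $y$ by a set $F\subseteq V$ such that $|\psi g|\le C$ on $F$ and $\diam g(F)\le C$.
\end{de}

\begin{lem}
\label{tree}
If $g$ has $C$--bottlenecks relative to $A$, then $S$ has a tree decomposition of $d_A$--width at most $18C$.
\end{lem}
\begin{proof}
Measure distances in $V$ by $\rho(x,y)=d_A(gx,gy)$. We prove the following by induction on $|O|$; the lemma is the case $Q=\{q\}$, $O=V\setminus\{q\}$.

\medskip\noindent
{\bf Claim.} {\it Let $Q\subseteq V$ be nonempty and connected, with $\diam Q\le3C$. Let $O\subseteq V\setminus Q$ be a set all of whose neighbours lie in $O\cup Q$. Then the graph spanned by $O\cup Q$ has a tree decomposition of width at most $18C$ in which one bag contains $Q$.}

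\medskip
Fix $q\in Q$, and call $y\in O$ {\it distant} if $\rho(q,y)>9C$. If no vertex is distant, one bag suffices. Otherwise let $\psi$ be one of the functions $d_A(\cdot,gq)-5C$ and $d_A(\cdot,gq)-8C$. Both are constant on $A$, so we can choose $\psi$ with $|\psi|>C$ on $A$. By the assumption and Lemma~\ref{sep}, each distant $y$ is separated from $q$ by a connected set $F_y$ with
\[
\diam F_y\le C,\qquad 4C\le\rho(q,\cdot)\le9C\ \text{ on }F_y .
\]
The set $F_y$ misses $Q$, and it meets a path from $y$ to $q$ lying in $O\cup Q$. Being connected, it is contained in $O$.

Let $O_y\supseteq F_y$ be the set of all vertices that $F_y$ separates from $q$. It misses $Q$, and every neighbour of $O_y\setminus F_y$ lies in $O_y$. Let $O_1,\ldots,O_n$ be the distinct maximal sets among the $O_y$. Let $F_1,\ldots,F_n$ be corresponding separators, and put $F=\bigcup F_j$. If $i\ne j$ and $F_i$ meets $O_j$, then $F_i$ meets $F_j$. Indeed, otherwise $F_i\subseteq O_j$ by connectedness, and hence $O_i\subseteq O_j$.

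Call a component $U$ of $O\setminus F$ {\it outer} if it meets some $O_j$, and fix such a $j$. Then $U\subseteq O_j\setminus F_j$, so the neighbours of $U$ outside $U$ lie in $F\cap O_j$. By the previous paragraph they lie in the union $Q_U$ of those $F_i$ that meet $F_j$. The set $Q_U$ is connected and has diameter at most $3C$, and $|U|<|O|$. So the inductive assumption applies to the pair $Q_U$, $U$.

Let $V_0$ be $O\cup Q$ with all outer components removed. It contains $Q\cup F$ and no distant vertex, so $\diam V_0\le18C$. For each outer $U$, join a node with the bag $V_0$ to a node whose bag contains $Q_U$ in the decomposition of $U\cup Q_U$. This gives the required tree decomposition.
\end{proof}

\section{Groups of dimension two}
\label{stwo}

\begin{tw}
\label{cd2}
A radial group $G$ with $\cd_\F G\le2$ for some field $\F$ is AHA.
\end{tw}

Let $X$ be a $k$--model of $G$. In this section $C_n(X)$ is the $\F$--vector space with basis $X^{n+1}$, with the usual boundary operator, and cocycles are those of this complex. A chain has {\it mesh} at most $r$ if all tuples occurring in it have diameter at most $r$. The dimension assumption allows us to replace a $2$--cocycle by one with small support.

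\begin{lem}
\label{local}
For every $r$ there is $R$ with the following property. Let $c$ be a $2$--cocycle, and call $w\in X$ {\em critical} if $c$ is nonzero on some triple in $N_R(w)$. Let $z$ be a $2$--chain of mesh at most $r$ such that $c(z)\ne0$ and no vertex of $\partial z$ is critical. Then there are a critical point $w$ and a $2$--cocycle $c'$ such that $c'(z)\neq0$, and $c'$ vanishes on every triple of diameter at most $r$ that is not contained in $N_R(w)$.
\end{lem}
\begin{proof}
Since $G$ has type $F_\infty$, there is a resolution $0\to\mathsf P_2\to\mathsf P_1\to\mathsf P_0\to\F\to0$ by finitely generated projective $\F G$--modules. It is equivariantly chain homotopy equivalent to the free resolution $C_*(G)$. Also, a map $X\to G$ moving points a bounded distance is chain homotopic to the identity of $C_*(X)$ by the prism operator. Combining these, we get chain maps $\mu\colon C_*(X)\to\mathsf P_*$ and $\nu\colon\mathsf P_*\to C_*(X)$, and an operator $H$ with
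\[
\mathrm{id}-\nu\mu=\partial H+H\partial .
\]
Write $\mathsf P_2$ as a direct summand of a free module with basis $e_1,\ldots,e_n$, and extend $\nu$ by zero on the complement. In degree $2$ write $\mu=\sum_{\gamma\in G,\,j}c_{\gamma,j}(\cdot)\,\gamma e_j$. Since $\mathsf P_3=0$, each $c_{\gamma,j}$ is a cocycle.

There are only finitely many $G$--orbits of pairs and triples of bounded diameter in $G$. Hence there is $R$ with the following three properties:
\begin{itemize}
\item $H(x,y)$ is supported in $N_R(x)$ whenever $d(x,y)\le r$;
\item $\nu(\gamma e_j)$ is supported in $N_R(\gamma)$;
\item $c_{\gamma,j}$ vanishes on triples of diameter at most $r$ not contained in $N_R(\gamma)$.
\end{itemize}
By the first, $c(H\partial z)=0$. Therefore $0\ne c(z)=\sum c_{\gamma,j}(z)\,c(\nu(\gamma e_j))$. Take $w=\gamma$ and $c'=c_{\gamma,j}$ from a nonzero term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cd2}]
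By Proposition~\ref{crit}, it is enough to show that $X$ has tree-like levels. Fix $r$, and let $R$ be given by Lemma~\ref{local} for $r'=K(r+2)$; we may take it to be an integer. Put
\[
a=2KR+3K,\qquad \kappa=K(2a+K+1),\qquad C=2\kappa+2R+r .
\]
Let $(t,g,A)$ be a level map of mesh $r$. If $t<2a$, then $g(V)$ lies in a fixed bounded set, and one bag suffices. For $t\ge2a$ we show that $g\colon V\to X$ has $C$--bottlenecks relative to $A$, so that Lemma~\ref{tree} applies. Let $\psi,x,y$ be as in Definition~\ref{dbot}.

The {\it track} of a vertex $x'\in V$ is the set of points $p_s(gx')$ with $t-2a\le s\le t+K$. It lies in $N_\kappa(gx')$, because $p_{t+K}g=g$. Put $g'=p_{t-2a}g$. Adding up the prism operators between consecutive maps $p_sg$, we get an operator $\Theta$ from ordered chains of $S$ to chains of mesh at most $r'$ in $X$, with
\[
\partial\Theta+\Theta\partial=g-g' .
\]
The chain $\Theta\tau$ is supported in the tracks of the vertices of $\tau$.

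Let $u$ and $v$ be the characteristic functions of the sets $\{\psi>0\}$ and $\{h>t-a\}$. Put $\omega(x_0,x_1)=v(x_0)(u(x_1)-u(x_0))$ and $c=\delta\omega$, so that
\[
c(x_0,x_1,x_2)=(v(x_1)-v(x_0))(u(x_2)-u(x_1)).
\]
If $w$ is critical for $c$, then neither $u$ nor $v$ is constant on $N_R(w)$. So on this ball we have $|\psi|\le2R$ and $t-2a+2K\le h\le t-2K$. The bound on $\psi$ keeps the ball away from $A$ and from the tracks of $x$ and $y$. The bound on $h$ keeps it away from $g(V)\setminus A$ and from $g'(V)$. Thus, for critical $w$,
\begin{equation}
\label{miss}
N_R(w)\text{ misses } g(V),\ g'(V),\text{ and the tracks of $x$ and $y$.}
\end{equation}

Let $\alpha$ be a path from $x$ to $y$, and put $z=\Theta\alpha$. Then $\partial z=g\alpha-g'\alpha-\Theta y+\Theta x$. By \eqref{miss}, no vertex of $\partial z$ is critical. We compute $c(z)=\omega(\partial z)$. The terms $\Theta x$ and $\Theta y$ contribute nothing, since $u$ is constant on each of the two tracks. Neither does $g'\alpha$, since $v=0$ on $g'(V)$. If $u$ changes along an edge of $g\alpha$, then $|\psi|\le r$ at both its ends; they are therefore outside $A$, and $v=1$ there. Hence
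\[
c(z)=u(gy)-u(gx)=1 .
\]

Let $w$ and $c'$ be given by Lemma~\ref{local}. By \eqref{miss}, for every ordered $2$--simplex $\tau$ of $S$,
\[
c'(\Theta\partial\tau)=c'(g\tau)-c'(g'\tau)-c'(\partial\Theta\tau)=0 .
\]
So $c'\Theta$ is a $1$--cocycle on $S$. It is nonzero on $\alpha$. Since $S$ is simply connected, it is nonzero on every path from $x$ to $y$. Hence each such path has a vertex whose track meets $N_R(w)$. So the set
\[
F=\{x'\in V: d(gx',w)\le\kappa+R\}
\]
separates $x$ from $y$. We have $\diam g(F)\le C$. Since $|\psi(w)|\le R$, we also have $|\psi g|\le\kappa+2R\le C$ on $F$.
\end{proof}

\begin{cor}
\label{bd1}
A hyperbolic or CAT(0) group $G$ with a boundary of dimension at most $1$ is AHA.
\end{cor}
\begin{proof}
The group acts properly and cocompactly on a contractible simplicial complex (a Rips complex in the hyperbolic case; see \cite{Ont} for the CAT(0) case). So it has type $FP$ over $\mathbb Q$, and $\cd_{\mathbb Q}G$ is the largest $n$ with $H^n(G;\mathbb QG)\ne0$. This cohomology group is the reduced rational \v Cech cohomology of the boundary in degree $n-1$; see \cite{BM,GO}. Hence $\cd_{\mathbb Q}G\le2$.
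\end{proof}

\section{Filling radius and AHA}
\label{sfrc}

This section proves the following result.

\begin{tw}
\label{frc}
A radial group of finite asymptotic dimension is AHA if and only if it is $\FRC$.
\end{tw}

We first isolate an obstruction to the existence of bottlenecks. It will be used again, at small scales, in Section~\ref{sbd}.

\subsection{Membranes}

We give $\R^2$ the maximum norm, and we extend maps from vertex sets to $\R^2$ affinely over simplices. A {\it planar complex} $\Pi$ is a union of triangles of an oriented triangulated disk. By $\partial\Pi$ we mean the boundary of the sum of these triangles, and also the graph supporting this cycle.

\begin{de}
Let $0<r\le R$. An {\it $(r,R)$--membrane} in a metric space $M$ consists of a simplicial map $g\colon\Pi\to P_r(M)$ from a planar complex and a $1$--Lipschitz map $\varphi\colon M\to\R^2$, such that $|\varphi g|\ge R$ at the vertices of $\partial\Pi$, and $\varphi g(\partial\Pi)$ has nonzero winding number about $0$. Its {\it diameter} is that of $g(\Pi^{(0)})$.
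\end{de}

Note that $|\varphi g|\ge R/2$ on all of $\partial\Pi$. Real $1$--Lipschitz functions extend from subsets, so it suffices to define $\varphi$ on $g(\Pi^{(0)})$.

\begin{lem}
\label{cross}
Let $0<r\le R$, and let $\varphi=(\varphi_1,\varphi_2)\colon V\to\R^2$ change by at most $r$ along each edge of $S$. Suppose that $x,y\in V$ are joined by a path $\alpha$ on which $\varphi_1\le-3R$, and by a path $\beta$ on which $\varphi_2\le-3R$. Then one of the following holds:
\begin{enumerate}
\item $x$ and $y$ are joined by a path on which $\varphi_1<3R$ and $\varphi_2<3R$;
\item there are a connected planar complex $\Pi$ and a simplicial map $j\colon\Pi\to S$ such that $|\varphi j|\le2R$ on $\Pi$, $|\varphi j|\ge R$ at the vertices of $\partial\Pi$, and $\varphi j(\partial\Pi)$ has nonzero winding number about $0$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that (1) fails. Filling the loop $\alpha\beta^{-1}$ by a simplicial disk and pulling $\varphi$ back, we may assume that $S$ is a disk bounded by $\alpha$ and $\beta$. Let $U$ be the set of vertices joined to $x$ by paths on which $\varphi_1,\varphi_2<3R$. Then $x\in U$ and $y\notin U$. At a vertex outside $U$ that is adjacent to $U$, one of $\varphi_1,\varphi_2$ is at least $3R$.

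Define $\varphi'$ by $\varphi'=\varphi$ on $U$ and $\varphi'=(\varphi_1,\max\{\varphi_2,3R\})$ at the other vertices. Choose a generic point $\theta$ with $|\theta|<R/2$.

First, $\varphi'(\partial S)$ winds $\pm1$ times about $\theta$. To see this, count its crossings with the horizontal ray going left from $\theta$. Along $\alpha$ we have $\varphi'_1\le-3R$, while $\varphi'_2$ goes from at most $-3R$ to at least $3R$. This contributes $\pm1$. An edge of $\beta$ with both ends in $U$ has $\varphi'_2\le-3R$, and one with no end in $U$ has $\varphi'_2\ge3R$. If exactly one end is in $U$, then $\varphi_1\ge3R$ at the other end, so $\varphi'_1\ge2R$ on the edge. Thus $\beta$ misses the ray.

Second, a triangle whose $\varphi'$--image contains $\theta$ has all its vertices in $U$. Indeed, if none is in $U$, then $\varphi'_2\ge3R$ on the triangle. Suppose that some but not all are in $U$. If $\varphi_1\ge3R$ at one of the vertices, then $\varphi'_1\ge2R$ on the triangle. Otherwise $\varphi_2\ge3R$ at each vertex outside $U$, so $\varphi'=\varphi$ and $\varphi_2\ge2R$ on the triangle.

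Let $\Pi'$ be the union of the triangles whose vertices lie in $U$ and satisfy $|\varphi|\le2R$. It contains every triangle whose $\varphi'$--image contains $\theta$, and $\varphi'=\varphi$ on it. So $\varphi(\partial\Pi')$ winds $\pm1$ times about $\theta$. An edge of $\partial\Pi'$ is not in $\partial S$, where $|\varphi|\ge3R$. It therefore lies in a triangle outside $\Pi'$. The third vertex of that triangle has $|\varphi|>2R$, as otherwise it would belong to $U$ and the triangle to $\Pi'$. Hence $|\varphi|\ge R$ at the vertices of $\partial\Pi'$, and the winding numbers about $\theta$ and about $0$ agree. Some component $\Pi$ of $\Pi'$ is as in (2).
\end{proof}

\begin{prop}
\label{nomem}
Let $0<r\le R$, $b>0$, $m\ge1$ and $C=b+13mR$. Let $A$ be a subset of a metric space $M$. Suppose that
\begin{enumerate}
\item $M\setminus A=M_1\cup\dots\cup M_m$, where the $13mR$--components of each $M_i$ have diameter at most $b$;
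\item $M\setminus A$ contains no $(r,R)$--membrane of diameter at most $C$.
\end{enumerate}
Then every simplicial map $g\colon S\to P_r(M/A)$ has $C$--bottlenecks relative to $A$. Consequently, $S$ has a tree decomposition of $d_A$--width at most $18C$.
\end{prop}
\begin{proof}
Let $\psi,x,y$ be as in Definition~\ref{dbot}. The set $W=\{z\in V:|\psi(gz)|\le r\}$ separates $x$ from $y$. Points of $g(W)$ are at distance greater than $6mR+R$ from $A$. So $g(W)$ is the union of the sets $E_i=g(W)\cap M_i$. Put
\[
W_i=\{z\in V: d_A(gz,E_i)\le6mR\}.
\]
For $z\in W_i$ we have $|\psi(gz)|\le C$, $d(gz,A)>R$, and $d(gz,E_i)\le6mR$. In particular, adjacent vertices of $W_i$ have images at $d$--distance at most $r$. The points of $E_i$ nearest to these images are then at most $13mR$ apart. By (1), the image of any connected subset of $W_i$ has diameter at most $b+12mR\le C$. If some $W_i$ separates $x$ from $y$, then we are done by Lemma~\ref{sep}.

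Suppose that none does. Starting from any path $\alpha_0$ from $x$ to $y$, we construct paths $\alpha_1,\ldots,\alpha_m$ from $x$ to $y$ such that every vertex $z$ of $\alpha_i$ satisfies
\begin{equation}
\label{paths}
d_A(gz,g\alpha_{i-1})<6R,\qquad d_A(gz,E_i)>6(m-1)R .
\end{equation}
If $E_i$ is empty, take $\alpha_i=\alpha_{i-1}$. Otherwise let $\beta$ be a path from $x$ to $y$ missing $W_i$, and define $\varphi\colon M\to\R^2$ by
\[
\varphi_1=d_A(\cdot,g\alpha_{i-1})-3R,\qquad \varphi_2=(6m-3)R-d_A(\cdot,E_i).
\]
Apply Lemma~\ref{cross} to $\varphi g$, $\alpha_{i-1}$ and $\beta$. In case (2) of that lemma, $j$ maps the vertices of $\Pi$ to a connected subset of $W_i$. Then $(gj,\varphi)$ is an $(r,R)$--membrane in $M\setminus A$ of diameter at most $C$, which is excluded. So case (1) holds, and it gives $\alpha_i$.

By \eqref{paths}, $d_A(g\alpha_m,E_i)>6(m-1)R-6(m-i)R\ge0$ for each $i$. Thus $\alpha_m$ misses $W$, a contradiction. The last assertion follows from Lemma~\ref{tree}.
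\end{proof}

Next we show that a membrane whose boundary can be coned off far away produces an essential $2$--sphere.

\begin{lem}
\label{sphere}
Let $(g,\varphi)$ be an $(r,R)$--membrane in $M$, and let $r\le s\le R/2$. Let $L'\subseteq L$ be simplicial complexes with vertex set $Y\subseteq M$, such that $g(\Pi)\subseteq L'$. Let $Y_1\subseteq Y$ contain all points of $g(\Pi^{(0)})$ at which $|\varphi|\le2s$. Suppose that
\begin{enumerate}
\item every simplex of $L$ meeting $Y_1$ has diameter at most $s$, and $|\varphi|>2s$ at its vertices outside $Y_1$;
\item $g|_{\partial\Pi}$ is null-homotopic in the full subcomplex of $L'$ on $Y\setminus Y_1$.
\end{enumerate}
Then some $2$--sphere in $L'$ is not null-homologous in $L$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the $2$--sphere obtained from $\R^2$ by collapsing $\{|z|\ge s\}$ to a base point. Define $\Phi\colon L\to\Sigma$ to be induced by $\varphi$ on the simplices meeting $Y_1$, and to be constant at the base point on the others. By (1), the two definitions agree on common faces. Since $r\le s$, the map $\Phi g$ is induced by $\varphi g$ on all of $\Pi$.

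Let $\widehat\Pi$ be the union of $\Pi$ and the cone over $\partial\Pi$. By (2), $g$ extends to a map $\widehat\Pi\to L'$ such that $\Phi g$ is constant on the cone. The degree of $\Phi g$ on the fundamental cycle of $\widehat\Pi$ is the winding number of $\varphi g(\partial\Pi)$, so it is nonzero.

It remains to note that $H_2(\widehat\Pi)$ is generated by spheres. View $\Pi$ as a subcomplex of $S^2$, and let $Q$ be the closure of its complement. Then $\widehat\Pi\simeq S^2/Q$. The proper subcomplex $Q$ is null-homotopic in $S^2$ and is homotopy equivalent to a graph. So $S^2/Q$ is homotopy equivalent to the wedge of $S^2$ and the suspension of a graph, that is, to a wedge of circles and $2$--spheres.
\end{proof}

\subsection{Proof of Theorem~\ref{frc}}

\begin{lem}
\label{levmem}
Let $X$ be $\FRC$ and have a radial structure. For every $r$ there is $R\ge r$ such that none of the sets $\{|h-t|\le K\}$, $t=0,1,\ldots$, contains an $(r,R)$--membrane.
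\end{lem}
\begin{proof}
Let $r'$ be given by Lemma~\ref{cone}, and let $s\ge r'$ be the $\FRC$ constant for $r'$. Put $\kappa=K(Ks+4K)+K$ and $R=3s+\kappa+1$. Suppose that $(g,\varphi)$ is an $(r,R)$--membrane in $\{|h-t|\le K\}$, with $\varphi$ extended to $X$. Let $Y_0$ be the set of all points $p_jy$, where $j\ge0$ and $y$ is the image of a vertex of $\partial\Pi$. Put
\[
Y=Y_0\cup g(\Pi^{(0)}),\qquad Y_1=g(\Pi^{(0)})\cap\{|\varphi|\le2s\}.
\]

We check that $d(Y_0,Y_1)>s$. If $p_jy\in Y_0$ is within $s$ of $Y_1$, then $h(p_jy)\ge t-Ks-2K$. So either $p_jy=y$, or $t-Ks-3K\le j<t+K$. Since $y=p_{t+K}y$, in both cases $d(p_jy,y)\le\kappa$. This gives $|\varphi(y)|\le3s+\kappa<R$, which is false.

Hence Lemma~\ref{sphere} applies to $L'=P_{r'}(Y)$ and $L=P_s(Y)$, its condition (2) being provided by Lemma~\ref{cone}. The conclusion contradicts the choice of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frc}]
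Clearly AHA implies $\FRC$. Conversely, let $G$ be $\FRC$ with $\asdim G<m$. A $k$--model $X$ has the same two properties. Given $r$, take $R$ from Lemma~\ref{levmem}. Write $X$ as a union of $m$ sets whose $13mR$--components have diameter at most some $b$. For a level map $(t,g,A)$ of mesh $r$ we have $g(V)\setminus A\subseteq\{|h-t|\le K\}$. So Proposition~\ref{nomem}, with $M=g(V)$, gives a tree decomposition of $d_A$--width at most $18(b+13mR)$. Thus $X$ has tree-like levels, and Proposition~\ref{crit} applies.
\end{proof}

\begin{cor}
\label{as2}
A radial group $G$ with $\asdim G\le2$ is AHA.
\end{cor}
\begin{proof}
We verify $\FRC$. Let $z$ be an oriented simplicial $2$--cycle in $P_r(Y)$. By Lemma~\ref{cone}, $z=\partial w$ for a chain $w$ in $P_{r'}(G)$. Take a cover of $G$ of multiplicity at most $3$, by sets of diameter at most some $b$, such that every $r'$--ball lies in a member. Mark a point in each member. Let $f(x)$ be the marked point of a member containing $N_{r'}(x)$. Then $f$ takes at most three values on each simplex of $P_{r'}(G)$. So $f_*w=0$, and hence $f_*z=0$. As $f$ moves points by at most $b$, the cycle $z$ bounds in $P_{r+2b}(N_b(Y))$, and therefore in $P_{r+4b}(Y)$.
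\end{proof}

\noindent
{\bf Remarks.} (1) Theorems~\ref{cd2} and~\ref{frc} fail for general finitely generated groups, because of an example of Bestvina and Brady \cite[Section 8]{BB}. Let $L$ be a flag triangulation of a spine of the Poincar\'e sphere. Their group $H_L$ acts freely and cocompactly on an acyclic $2$--complex $X_0$, the zero level of a height function on the CAT(0) cube complex $X$ of the right-angled Artin group of $L$. So $H_L$ has cohomological dimension $2$ and is $\FRC$. As a subgroup of that Artin group, it has finite asymptotic dimension. A vertex $v$ at height greater than $n$ casts a shadow on $X_0$ which is a scaled copy of $L$. Projection to the descending link of $v$ shows that this copy is a homotopy retract of the slab $X_{[-n,n]}$. Since $\pi_2(L)\ne0$ and $n$ is arbitrary, $H_L$ is not AHA.

(2) The same argument shows that $H_L$ is not even asymptotically aspherical. So it is not a counterexample to the problem from \cite{OS}.

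\section{Asphericity of the boundary}
\label{sbd}

\subsection{Boundaries of AHA spaces}

In the next theorem $\partial X$ is, respectively, the Gromov boundary, the boundary with the cone topology, or the systolic boundary of \cite{OP}.

\begin{tw}
\label{bdry}
Let $X$ be an AHA space which is a proper geodesic hyperbolic space, a complete CAT(0) space, or a locally finite systolic complex. Let $Z\subseteq\partial X$ be compact. Then $Z/A$ is shape aspherical for every closed $A\subseteq Z$, and $Z$ is pro-$\pi_1$--saturated.
\end{tw}

The following lemma is needed for the last assertion, and again in the next subsection.

\begin{lem}
\label{cptmem}
Let $Z$ be a compact metric space such that $Z/A$ has trivial pro-$\pi_2$ for every closed $A$. Then for every $R>0$ there is $r\in(0,R]$ such that $Z$ contains no $(r,R)$--membrane.
\end{lem}
\begin{proof}
Cover $Z$ by finitely many closed sets of diameter at most $R/2$, and let $\mathcal A$ be the finite family of all their unions. Put $s=R/10$. Choose $r\le s$ so that, for each $A\in\mathcal A$, every $2$--sphere in $P_r(Z/A)$ is null-homotopic in $P_s(Z/A)$.

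Suppose that $(g,\varphi)$ is an $(r,R)$--membrane. Let $A\in\mathcal A$ be the union of the members of the cover that contain the image of a vertex of $\partial\Pi$. Then $|\varphi|\ge5s$ on $A$. So the set $Y_1=\{|\varphi|\le2s\}$ is at distance at least $3s$ from $A$. Hence $d_A=d$ on each simplex of $P_s(Z/A)$ that meets $Y_1$. Moreover, $g(\partial\Pi)$ lies in a simplex of $P_r(Z/A)$ with vertices in $A$. Lemma~\ref{sphere}, with $L'=P_r(Z/A)$ and $L=P_s(Z/A)$, now contradicts the choice of $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bdry}]
Fix a compatible metric on $Z$. We use the conical families of \cite[Lemma 9.5, Propositions 9.6 and 9.12]{OS}. They provide geodesic rays $\gamma_\xi$, $\xi\in Z$, with a common origin (in the $1$--skeleton, in the systolic case), and a constant $C_0$, with the following properties for integer times:
\begin{itemize}
\item[(a)] for every $t$ there is $\delta>0$ such that $d(\xi,\eta)\le\delta$ implies $d(\gamma_\xi(s),\gamma_\eta(s))\le C_0$ for all $s\le t$;
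\item[(b)] for all $N$ and $\varepsilon>0$ there is $t$ such that $d(\gamma_\xi(t),\gamma_\eta(t))\le N$ implies $d(\xi,\eta)\le\varepsilon$.
\end{itemize}
Let $R$ be the AHA constant for $C_0+1$. Given $\varepsilon$, take $t$ from (b) for $2R$ and $\varepsilon/4$. Then take $\delta\le\varepsilon/8$ from (a). Put $A'=N_{2\delta}(A)\subseteq Z$, and
\[
Y_0=\{\gamma_\xi(s):\xi\in A',\ s=0,\ldots,t\},\qquad Y=Y_0\cup\{\gamma_\xi(t):\xi\in Z\}.
\]
Let $\Delta$ be the full simplex on $A'$, and put $L=P_\delta(Z)\cup\Delta$. Then
\[
P_\delta(Z/A)\subseteq L\subseteq P_\varepsilon(Z/A).
\]
We factor the second inclusion, up to homotopy, through $P_{C_0+1}(Y)\to P_R(Y)$. This will prove that $Z/A$ is shape aspherical.

The assignment $\xi\mapsto\gamma_\xi(t)$ defines a simplicial map $j\colon P_\delta(Z)\to P_{C_0+1}(Y)$. Sliding along the rays contracts its restriction to $P_\delta(A')=P_\delta(Z)\cap\Delta$ inside $P_{C_0+1}(Y_0)$. So $j$ extends to $L$, with $j(\Delta)\subseteq P_{C_0+1}(Y_0)$.

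For each $y\in Y$ choose a representation $y=\gamma_\xi(s)$, with $\xi\in A'$ if $y\in Y_0$, and put $q(y)=\xi$. Consider two points $\gamma_\xi(s)$ and $\gamma_\eta(s')$, so represented, at distance at most $R$. If both are in $Y_0$, then $d_A(\xi,\eta)\le4\delta$. Otherwise one of $s,s'$ equals $t$, and the other is at least $t-R$. Then $d(\gamma_\xi(t),\gamma_\eta(t))\le2R$, and so $d(\xi,\eta)\le\varepsilon/4$. Thus $q$ is a simplicial map $P_R(Y)\to P_\varepsilon(Z/A)$.

The composite $qj$ maps $\Delta$ into itself. On $P_\delta(Z)$ it is simplicial and moves vertices by at most $\varepsilon/4$. So each point of $L$ lies in a common simplex of $P_\varepsilon(Z/A)$ with its image, and $qj$ is homotopic to the inclusion.

We turn to saturation. Given $\varepsilon$, put $b=\varepsilon/36$, and cover $Z$ by finitely many, say $m$, sets of diameter at most $b$. Put $R'=b/(13m)$. By the first part and Lemma~\ref{cptmem}, there is $\delta\le R'$ such that $Z$ contains no $(\delta,R')$--membrane. Let $g\colon S\to P_\delta(Z)$ be a simplicial disk, and let $V'$ be the set of its boundary vertices. Proposition~\ref{nomem}, with $A=\emptyset$, gives a tree decomposition of $S$ of width at most $\varepsilon$. The union of the simplices spanned by the sets $V_v\cap V'$ contains $\partial S$. It is built by successively attaching a simplex along a single, possibly empty, face, so its components are contractible. Since $g$ maps it to $P_\varepsilon(g(V'))$, the loop $g|_{\partial S}$ is null-homotopic there. This proves saturation, with $\delta$ independent of the closed subset.
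\end{proof}

\subsection{The converse for hyperbolic groups}

\begin{tw}
\label{main}
For a word hyperbolic group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is AHA;
\item $G$ is $\FRC$;
\item $Z/A$ is shape aspherical for all closed sets $A\subseteq Z\subseteq\partial G$;
\item $\partial G/A$ has trivial pro-$\pi_2$ for every closed set $A\subseteq\partial G$.
\end{enumerate}
\end{tw}
\begin{proof}
Hyperbolic groups have finite asymptotic dimension (see e.g.\ \cite{BL}), so (1) and (2) are equivalent by Theorem~\ref{frc}. Theorem~\ref{bdry} shows that (1) implies (3), and (3) trivially implies (4).

Assume (4). By Corollary~\ref{bd1} we may suppose that $G$ is nonelementary. Let $X$ be a $k$--model, with the radial structure of Example~\ref{exrad}(1) based at $o$. By Proposition~\ref{crit}, it is enough to show that $X$ has tree-like levels. Equip $Z=\partial X$ with a visual metric, so that $d(\xi,\eta)$ is comparable to $a^{-(\xi|\eta)_o}$ for some $a>1$; see \cite[Chapter III.H]{BH}.

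\medskip\noindent
{\bf Claim.} {\it There is $N$ such that, for all $r>0$, all $A\subseteq Z$ and every simplicial map $S\to P_r(Z/A)$, the complex $S$ has a tree decomposition of $d_A$--width at most $Nr$.}

\medskip\noindent
\emph{Proof of the Claim:} We use two facts from \cite[Proposition 6.2 and Lemma 3.2]{BL}, valid for all sufficiently small $b>0$. First, $Z$ is locally self-similar: there is $\Lambda\ge1$, independent of $b$, such that each subset of diameter at most $2b$ admits a map $\iota$ to $Z$ with
\[
d(\xi,\eta)/(\Lambda b)\le d(\iota\xi,\iota\eta)\le\Lambda\, d(\xi,\eta)/b .
\]
Second, $Z$ is doubling at small scales. So a maximal $b/2$--separated set can be coloured with $m$ colours, $m$ independent of $b$, so that points of one colour are more than $2b$ apart. Taking closed $b/2$--balls, we write $Z$ as a union of $m$ sets whose $b$--components have diameter at most $b$.

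Put $R_0=1/(13m\Lambda)$. By (4) and Lemma~\ref{cptmem}, there is $r_0\le R_0$ such that $Z$ contains no $(r_0,R_0)$--membrane. Given a small $r$, put $b=\Lambda r/r_0$ and $R=b/(13m)$; then $r\le R$. If $(g,\varphi)$ were an $(r,R)$--membrane of diameter at most $2b$, then $(\iota g,\ \varphi\iota^{-1}/(\Lambda b))$ would be an $(r_0,R_0)$--membrane. So Proposition~\ref{nomem} applies with $C=2b$, and it gives width at most $36\Lambda r/r_0$. For the remaining values of $r$, which are bounded away from $0$, one bag suffices after enlarging $N$. This proves the Claim.

\medskip
Now fix $r$, and let $(t,g,A)$ be a level map of mesh $r$ in $X$. Below, ``bounded'' means bounded in terms of $X$ and $r$ only. We may assume that $A\neq g(V)$. Let $V_1$ consist of the vertices mapped outside $A$ and of their neighbours. On $V_1$ we have $|hg-t|\le K+r$. Since the action is cocompact, every point of $X$ lies at bounded distance from a geodesic ray starting at $o$. So for $x\in V_1$ we can choose a ray from $o$ that passes at time $t$ at bounded distance from $gx$. Let $\xi_x\in Z$ be its endpoint.

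The distance at time $t$ between rays from $o$ to $\xi$ and $\eta$ equals $2\max\{0,t-(\xi|\eta)_o\}$, up to an additive constant. Hence, for $x,y\in V_1$,
\begin{equation}
\label{dict}
\text{a bound on } d(gx,gy)\text{ gives a bound on } a^t\,d(\xi_x,\xi_y),\text{ and conversely.}
\end{equation}

Put $A_\infty=\{\xi_x:x\in V_1,\ gx\in A\}$. If $V_1\ne V$, then $A_\infty$ is nonempty, because $S$ is connected. For $x\notin V_1$, let $\xi_x$ be any point of $A_\infty$. Every edge of $S$ either has both ends in $V_1$, or has both ends sent to $A_\infty$. So by \eqref{dict}, $x\mapsto\xi_x$ is a simplicial map $S\to P_{ca^{-t}}(Z/A_\infty)$, with $c$ bounded. By the Claim, $S$ has a tree decomposition of $d_{A_\infty}$--width at most $Nca^{-t}$.

Let $x,y$ lie in one bag. If $\xi_x$ and $\xi_y$ are both within $Nca^{-t}$ of $A_\infty$, then $d(gx,A)$ and $d(gy,A)$ are bounded. This follows from \eqref{dict} for vertices in $V_1$, and the other vertices are mapped into $A$. In the remaining case $x,y\in V_1$ and $d(\xi_x,\xi_y)\le Nca^{-t}$, so $d(gx,gy)$ is bounded by \eqref{dict}. Thus the decomposition has bounded $d_A$--width, and $X$ has tree-like levels.
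\end{proof}

\begin{cor}
\label{pont}
Let $G$ be a hyperbolic group whose boundary embeds topologically in the boundary of a space as in Theorem~\ref{bdry}. Then $G$ is AHA. This applies whenever $\partial G$ is the Pontryagin sphere.
\end{cor}
\begin{proof}
By Theorem~\ref{bdry}, $\partial G$ satisfies condition (4) of Theorem~\ref{main}. By \cite{Zaw}, the Pontryagin sphere is the Gromov boundary of a $7$--systolic group, and such groups are AHA by \cite{JS}.
\end{proof}

\end{document}
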